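\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{{\rm Op}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\jw}{\langle w\rangle}

\begin{document}

\title[Optimal rates for semi-classical measures]{Optimal rates for semi-classical measures on graded groups and filtered manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the Wigner distributions of normalised functions at scale $\eps$ are from the operator-valued probability measures, and conversely. On any graded Lie group, for symbols with $s$ derivatives in space and $t$ derivatives in the dual variable, $0<s,t\le2$, both distances are equal to a positive constant times $\eps^{st/(s+t)}$. This is a sharp form of the existence theorem for semi-classical measures of Fermanian Kammerer and Fischer. It also gives the converse that they expected: every positive operator-valued measure of finite mass is a semi-classical measure, and it is reached at the optimal rate $O(\eps)$. On compact filtered manifolds of step $k\ge 2$, we prove that both distances are $O(\eps^{2/(k+1)})$ for smooth symbols. Examples show that this exponent is optimal in both directions, for every $k$.
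\end{abstract}

\maketitle

\section{Introduction}

Graded Lie groups are nilpotent Lie groups equipped with dilations. They include the H-type groups, and they are the local models of filtered manifolds. The phase space of such a group $G$ is the product of $G$ with its unitary dual $\widehat G$. Fermanian Kammerer and Fischer proved in \cite[Theorem~4.1]{FF1} that, if $(u^\eps)$ is bounded in $L^2(G)$, then along a subsequence and for all smoothing symbols $\sigma$ with compact support in $x$,
\begin{equation}\label{eq:FF}
\left(\Op_\eps(\sigma)u^\eps,u^\eps\right)\longrightarrow\int_{G\times\widehat G}\Tr\left(\sigma(x,\pi)\Gamma(x,\pi)\right)d\gamma(x,\pi),
\end{equation}
where $\Gamma d\gamma$ is a positive operator-valued measure of finite mass. They worked on H-type groups and noted that the result holds on graded groups. They also considered it likely that every such measure occurs \cite[Section~5.2]{FF1}. Our purpose is to replace this compactness statement by a two-sided estimate at fixed $\eps$, and to find its exact order.

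\medskip

In the Euclidean space, semi-classical measures go back to G\'erard \cite{Ger} and to Lions and Paul \cite{LP}; estimates in Wasserstein distances for mixtures of wave packets can be found in \cite{GP}. On graded groups, operator-valued measures first appeared as defect measures in \cite{FF2}. Particular semi-classical measures are realised by the examples of \cite{FF1} and by the wave packets of \cite{FL}. The closest quantitative result is due to Benedetto, Fermanian Kammerer and Fischer \cite{BFF}, whose Wick quantization gives a semi-classical G\aa rding inequality with remainder $O(\eps)$. Their construction attaches a measure to a function, and it is the one we use for this direction on groups. On filtered manifolds, a quantization is constructed in \cite{FFF}. Its semi-classical version is used on contact manifolds in \cite{Ben}, where a general theory of semi-classical measures is announced. We do not know of an earlier rate for the realisation of a general measure by a single function, nor of an optimal rate in either direction on filtered manifolds.

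\medskip

Our first result, Theorem~\ref{thm:group}, compares two sets of linear forms on symbols: the left-hand sides of \eqref{eq:FF} with $\|u^\eps\|_2=1$, and the right-hand sides with mass $1$. For symbols of regularity $s$ in $x$ and $t$ in $\pi$, where $0<s,t\le 2$, the largest distance from a point of either set to the other set is
$$c\,\eps^{\frac{st}{s+t}},\qquad 0<c<\infty .$$
This contains \eqref{eq:FF} and its converse. For $s=t=2$ the rate is $\eps$, and more regularity does not improve the rate of realisation. Our second result, Theorem~\ref{thm:manifold}, concerns compact filtered manifolds of step $k\ge2$, for instance equiregular sub-Riemannian manifolds. There the rate for smooth symbols is
$$\eps^{\frac2{k+1}},$$
and it is optimal in both directions. Thus the rate $\eps$ does not survive on manifolds, even in step $2$.

\medskip

It is easy to approximate a measure by a mixed state. The difficulty is to obtain a single function without losing localisation or accuracy. We solve it by showing that every positive definite function is, up to $O(\|w\|^2)$, the autocorrelation of one function supported in the unit ball, with finitely many prescribed moments. This is an approximate substitute for the theorem of Boas and Kac \cite{BK}, whose exact form already fails in $\R^2$ (see \cite{EGR}). On manifolds, the prescribed moments turn the largest error of the nilpotent approximation into an automorphism of the osculating group, which can then be undone.

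\medskip

Section~\ref{sec:groups} sets the notation, and the square roots are constructed in Section~\ref{sec:roots}. We treat groups in Section~\ref{sec:measures} and manifolds in Section~\ref{sec:manifolds}. The lower bounds come from the examples of Section~\ref{sec:examples}. A geometric lemma is proved in the Appendix.

\section{Graded Lie groups}\label{sec:groups}

Let $G$ be a connected, simply connected nilpotent Lie group, and let $X_1,\dots,X_n$ be a basis of left-invariant vector fields. We identify $G$ with $\R^n$ by exponential coordinates, so that $x^{-1}=-x$ and $dx$ is a Haar measure. We denote by $\|x\|$ the Euclidean norm, by $B(\rho)$ the closed Euclidean ball of centre $0$ and radius $\rho$, and by $(e_j)$ the canonical basis. We set $q(w)=\min(1,\|w\|)$.

We assume that the maps $\delta_rX_j=r^{\upsilon_j}X_j$ are automorphisms, with $1=\upsilon_1\le\dots\le\upsilon_n$. The normalisation $\upsilon_1=1$ holds on stratified groups. In general it amounts to replacing $\eps$ by $\eps^{\upsilon_1}$; the weights need not be integers before Section~\ref{sec:manifolds}. We set $Q=\sum\upsilon_j$ and $|x|=\max_j|x_j|^{1/\upsilon_j}$. Let $n'$ be the number of weights $\upsilon_j<2$. Since brackets have weight at least $2$, the map $x\mapsto x'=(x_1,\dots,x_{n'})$ is a group morphism onto $\R^{n'}$.

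\subsection{Positive definite functions}

Let $\cP(G)$ be the cone of continuous positive definite functions. These are the functions $\varphi(w)=(\pi(w)\xi,\xi)$, with $\pi$ a unitary representation on a separable Hilbert space $\cH$. For $F\in L^2(G,\cH)$ and $a$ bounded on the support of $F$, we set
$$A_F(a,w)=\int_G a(x)\left(F(xw),F(x)\right)_{\cH}dx,\qquad \varphi_F(w)=A_F(1,w).$$
The autocorrelation $\varphi_F$ belongs to $\cP(G)$ and does not change when $F$ is translated on the left. With $\widehat f(\pi)=\int f(x)\pi(x)^*dx$ and $\mu$ the Plancherel measure, we have
\begin{equation}\label{eq:plancherel}
\varphi_f(w)=\int_{\widehat G}\Tr\big(\pi(w)\widehat f(\pi)\widehat f(\pi)^*\big)\,d\mu(\pi),\qquad f\in L^2(G).
\end{equation}

We fix a real even function $b\in C^\infty_c(\R^n)$, supported in $B(1)$, with $\|b\|_2=1$. For $0<\tau\le1$, let $b_\tau=\tau^{-n/2}b(\cdot/\tau)$. Left- and right-invariant vector fields have bounded coefficients on $B(1)$, so
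\begin{equation}\label{eq:window}
\|b_\tau(\cdot\,w)-b_\tau\|_2+\|b_\tau(w\,\cdot)-b_\tau\|_2\le C\|w\|/\tau .
\end{equation}
Since $1-\varphi_{b_\tau}(w)=\frac12\|b_\tau(\cdot\,w)-b_\tau\|_2^2$, we obtain
\begin{equation}\label{eq:window2}
|1-\varphi_{b_\tau}(w)|\le Cq(w/\tau)^2,\qquad \Big|A_b(a,w)-\int a\,b^2\Big|\le Cq(w)\sup_{B(1)}|a| .
\end{equation}

\subsection{Semi-classical pseudodifferential operators}

As in \cite{FF1}, a symbol is a field $\sigma(x,\pi)=\widehat{\kappa_x}(\pi)$, and
$$\Op_\eps(\sigma)u(x)=\int_G h_x(w)\,u(x\,\delta_\eps w)\,dw,\qquad h_x(w):=\kappa_x(w^{-1}).$$
We call $h$ the kernel of $\sigma$. The algebra $\cA_0$ consists of the symbols for which $x\mapsto h_x$ is smooth and compactly supported with values in $\mathcal S(G)$.

We shall use larger classes. Let $0<s,t\le2$. For a function $a$ on $G$, let $[a]_s$ be the least constant for which, at each $x\in G$, there is a linear form $L_x(y)=\sum_{\upsilon_j<s}L_{x,j}\,y_j$ with
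\begin{equation}\label{eq:holder}
|a(xy)-a(x)-L_x(y)|\le[a]_s\,|y|^s,\qquad y\in G .
\end{equation}
For $s\le1$ this is the usual H\"older semi-norm. We denote by $\cA^{s,t}$ the space of symbols with a continuous kernel such that $\int\|h_\cdot(w)\|_\infty dw<\infty$ and
$$|\sigma|_{s,t}:=\int_G\big([h_\cdot(w)]_s+|w|^t\,\|h_\cdot(w)\|_\infty\big)\,dw<\infty .$$
The integrand is lower semi-continuous, hence measurable. The weight $|w|^t$ plays the role of $t$ derivatives in $\pi$. Taylor's formula along one-parameter subgroups gives $[a]_s\le C\max_{|\alpha|\le2}\|X^\alpha a\|_\infty$, so that $\cA_0\subset\cA^{s,t}$.

\section{Square roots of positive definite functions}\label{sec:roots}

The dilations are not used in this section. The results hold on any connected, simply connected nilpotent Lie group, and the constants depend on the group only through $n$ and a bound for the structure constants.

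\begin{proposition}\label{prop:root}
Let $\mathcal E$ be a space of real polynomials on $G$, of finite dimension $N$, which contains the constants. Let $y_1,\dots,y_N\in B(1/2)$ be such that $p\mapsto(p(y_i))_i$ is bijective from $\mathcal E$ onto $\R^N$, and set $\overline p=N^{-1}\sum_ip(y_i)$. There is $C>0$ with the following property. For every $\varphi\in\cP(G)$, there exists $f\in L^2(G)$ supported in $B(1)$ such that, for all $w\in G$ and $p\in\mathcal E$,
$$|\varphi_f(w)-\varphi(w)|\le Cq(w)^2\varphi(0),\qquad |A_f(p,w)-\overline p\,\varphi(w)|\le Cq(w)\,\varphi(0)\sup_{B(1)}|p| .$$
In particular, $\|f\|_2^2=\varphi(0)$.
\end{proposition}

No regularity of $\varphi$ enters the constant. We first localise half of the mass of a square root, then all of it, and we finally adjust the moments.

\subsection{Cutting and pasting}

Let $g,g_1,\dots,g_J$ be smooth real functions which are constant outside $B(2)$. We have $|g(xw)-g(x)|\le C\|\nabla g\|_\infty\|w\|$, hence
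\begin{equation}\label{eq:cut1}
|\varphi_{gf}(w)-A_f(g^2,w)|\le C\|g\|_\infty\|\nabla g\|_\infty\|w\|\,\|f\|_2^2 .
\end{equation}
Suppose that $\sum g_j^2$ is equal to a constant $c$ on the support of $f$. The identity $2\alpha\beta=\alpha^2+\beta^2-(\alpha-\beta)^2$ then gives the classical IMS localisation estimate
\begin{equation}\label{eq:cut2}
\Big|\sum_j\varphi_{g_jf}(w)-c\,\varphi_f(w)\Big|\le C\sum_j\|\nabla g_j\|_\infty^2\|w\|^2\|f\|_2^2 .
\end{equation}

We say that sets $S_l$ are \emph{$(\rho_l)$-separated} if $\|x^{-1}y\|\ge\rho_l>0$ whenever $x\in S_l$, $y\in S_{l'}$ and $l'\ne l$. If $f=\sum f_l\in L^2(G)$ with $f_l$ supported in $S_l$, then
\begin{equation}\label{eq:paste}
\Big|A_f(a,w)-\sum_lA_{f_l}(a,w)\Big|\le\|a\|_\infty\sum_{\rho_l\le\|w\|}\|f_l\|_2^2\le\|a\|_\infty\|w\|^2\sum_l\rho_l^{-2}\|f_l\|_2^2 .
\end{equation}
Indeed, the cross term of $f_l$ and $f_{l'}$ vanishes unless $\rho_l,\rho_{l'}\le\|w\|$, and it remains to apply the Cauchy--Schwarz inequality to $\sum_{\rho_l\le\|w\|}|f_l|$ and its translate.

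On bounded sets, $\|x^{-1}y\|$ is comparable to $\|x-y\|$. Given $y\in B(1)$ and $0<\rho\le1$, we set
\begin{equation}\label{eq:sites}
\rho_l=\frac{c_0\,\rho}{(l+1)^2},\qquad S_l=\Big(y+\frac{\rho\, e_1}{2(l+1)}\Big)B(\rho_l),\qquad l\ge0 .
\end{equation}
If the constant $c_0$ is small enough, these left translates of balls are $(\rho_l)$-separated and contained in $y+B(\rho)$.

\subsection{Localised square roots}

\begin{lemma}\label{lem:half}
Let $\varphi\in\cP(G)$ and $0<\rho\le1$. There exists $f\in L^2(G)$ such that
\begin{equation}\label{eq:approxroot}
|\varphi_f(w)-\varphi(w)|\le C\rho^{-2}\|w\|^2\varphi(0),\qquad w\in G,
\end{equation}
and $\int_{\|x\|>\rho}|f|^2\le\frac12\varphi(0)$.
\end{lemma}

\begin{proof}
We may write $\varphi(w)=(\pi(w)\xi,\xi)$ with $\xi\in\cH$ of norm $1$. Let $F(x)=b_\tau(x)\pi(x)\xi$, where $\tau$ will be a small fixed multiple of $\rho$. Then $\varphi_F=\varphi\,\varphi_{b_\tau}$ satisfies \eqref{eq:approxroot}, by \eqref{eq:window2}.

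We take Godement's square root of $\varphi_F$ (see \cite[13.8.6]{Dix}). If $F_i$ are the components of $F$ in an orthonormal basis, then $\widehat{\varphi_F}=\sum_i\widehat F_i\widehat F_i^{\,*}$ is non-negative, and its trace has integral $1$. Hence there is $f\in L^2(G)$ with $\widehat f=(\widehat{\varphi_F})^{1/2}$, and \eqref{eq:plancherel} gives $\varphi_f=\varphi_F$. The operator $Tg=F*g$ is bounded from $L^2(G)$ to $L^2(G,\cH)$ and satisfies $T^*Tg=\varphi_F*g$. Therefore $T$ and $|T|$ have the integral kernels $F(xy^{-1})$ and $f(xy^{-1})$.

If $D$ is bounded and self-adjoint, and $a$ is a bounded operator, then
$$\|[a,|D|]\|_{HS}\le\|[a,D]\|_{HS},$$
see \cite{AY,Kit}. We recall the reason. For a polynomial $p$, the commutator $[a,p(D)]$ is obtained from $[a,D]$ by applying the divided difference of $p$ to the left and right multiplications by $D$. These are commuting self-adjoint operators on the Hilbert--Schmidt class, and $|\cdot|$ is a uniform limit of polynomials with $|p'|\le1$ on $[-\|D\|,\|D\|]$.

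We apply this inequality to $D=\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$ and to the multiplication by $a=b_{c\rho}$, where $c$ is so small that $B(c\rho)B(c\rho)\subset B(\rho)$. With $E(w)=\|a(w\,\cdot)-a\|_2^2$, we find
$$\int E\,|f|^2=\|[a,|T|]\|_{HS}^2\le2\|[a,T]\|_{HS}^2=2\int E\,\|F\|_{\cH}^2\le C\tau^2/\rho^2,$$
by \eqref{eq:window}. Since $E=2$ outside $B(\rho)$, it suffices to take $\tau/\rho$ small.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\varphi\in\cP(G)$ and $0<\rho\le1$. There exists $f\in L^2(G)$, supported in $B(\rho)$, which satisfies \eqref{eq:approxroot}.
\end{lemma}

\begin{proof}
We use \eqref{eq:sites} with $y=0$. Choose smooth real functions $g_l,\tilde g_l$, with gradients $O(1/\rho_l)$, such that $g_l^2+\tilde g_l^2=1$, $g_l=1$ on $B(\rho_l/2)$ and $\tilde g_l=1$ outside $B(\rho_l)$. Set $\psi_0=\varphi$. Given $\psi_l\in\cP(G)$, let $f_l$ be the function provided by Lemma~\ref{lem:half} for $\psi_l$ and the radius $\rho_l/2$, and set $\psi_{l+1}=\varphi_{\tilde g_lf_l}$. Then $\psi_l(0)\le2^{-l}\varphi(0)$ and, by \eqref{eq:cut2},
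$$|\psi_l(w)-\psi_{l+1}(w)-\varphi_{g_lf_l}(w)|\le C\rho_l^{-2}2^{-l}\|w\|^2\varphi(0).$$
We translate $g_lf_l$ on the left into $S_l$, and we let $f$ be the sum of these translates. We conclude by summing over $l$ and using \eqref{eq:paste}, since $\sum\rho_l^{-2}2^{-l}\le C\rho^{-2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:root}}

We may assume that $\varphi(0)=1$, and it is enough to consider $\|w\|\le1$. Let $(p_j)$ be the basis of $\mathcal E$ with $p_j(y_i)=\delta_{ij}$. Then $\sum p_j=1$ and $\overline{p_j}=1/N$. Fix $\rho\le1/2$ so small that the balls $U_i=y_i+B(\rho)$ are at mutual distance at least $\rho$, and that $|p_j-\delta_{ij}|\le1/(4N)$ on $U_i$. There are smooth real functions $g_{ij}$, supported in $B(2)$, such that
$$g_{ij}^2=\frac1{2N}+\delta_{ij}-p_j\quad\text{on }U_i,\qquad\text{hence}\qquad\sum_jg_{ij}^2=\frac12\quad\text{on }U_i .$$
Let $S_{l,j}\subset U_j$ be the sets \eqref{eq:sites} for $y=y_j$. For $c_0$ small, the whole family is $(\rho_l)$-separated.

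We define $\psi_{l,j}\in\cP(G)$ and $f_{l,j}$ by induction, starting from $\psi_{0,j}=\varphi/(2N)$. Given $\psi_{l,j}$, let $f_{l,j}$ be the function of Lemma~\ref{lem:compact} for the radius $\rho_l$, translated on the left into $S_{l,j}$. Then set
$$\psi_{l+1,j}=\sum_i\varphi_{g_{ij}f_{l,i}} .$$
We have $\sum_j\|f_{l,j}\|_2^2=2^{-l-1}$. Put $\Sigma_j=\sum_l\varphi_{f_{l,j}}$ and $\Sigma=\sum_j\Sigma_j$. Summing \eqref{eq:approxroot} over $l$ gives
\begin{equation}\label{eq:recursion}
\Sigma_j=\frac\varphi{2N}+\sum_{l,i}\varphi_{g_{ij}f_{l,i}}+O(\|w\|^2).
\end{equation}
We first sum \eqref{eq:recursion} over $j$ and use \eqref{eq:cut2}. This gives $\Sigma=\frac12\varphi+\frac12\Sigma+O(\|w\|^2)$, that is, $\Sigma=\varphi+O(\|w\|^2)$. We next insert \eqref{eq:cut1} into \eqref{eq:recursion}:
$$\Sigma_j=\frac\varphi{2N}+\frac\Sigma{2N}+\Sigma_j-\sum_{l,i}A_{f_{l,i}}(p_j,\cdot)+O(\|w\|).$$
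Hence $\sum_{l,i}A_{f_{l,i}}(p_j,w)=\varphi(w)/N+O(\|w\|)$. By \eqref{eq:paste}, the function $f=\sum_{l,i}f_{l,i}$ has the required properties. \qed

\section{Semi-classical measures}\label{sec:measures}

\subsection{The distance between functions and measures}

Let $\mathbb S$ be the unit sphere of $L^2(G)$. For $u\in\mathbb S$, we set $\ell^\eps_u(\sigma)=(\Op_\eps(\sigma)u,u)$. Let $\cM$ be the set of positive operator-valued measures $\m=\Gamma d\gamma$ of mass $1$. Thus $\gamma$ is a positive measure on $G\times\widehat G$, and $\Gamma$ is a measurable field of non-negative trace-class operators with $\int\Tr\,\Gamma\,d\gamma=1$. We write $\m(\sigma)=\int\Tr(\sigma\Gamma)\,d\gamma$, and we use the following distance, in the spirit of Zolotarev's metrics \cite{Zol}:
$$d_{s,t}(\ell^\eps_u,\m)=\sup\big\{|\ell^\eps_u(\sigma)-\m(\sigma)|\ :\ \sigma\in\cA^{s,t},\ |\sigma|_{s,t}\le1\big\}.$$

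\begin{theorem}\label{thm:group}
Let $G$ be a graded Lie group and let $0<s,t\le2$. There exist constants $c_1,c_2\in(0,\infty)$ such that, for all $\eps>0$,
$$\sup_{u\in\mathbb S}\ \inf_{\m\in\cM}d_{s,t}(\ell^\eps_u,\m)=c_1\,\eps^{\frac{st}{s+t}},\qquad \sup_{\m\in\cM}\ \inf_{u\in\mathbb S}d_{s,t}(\ell^\eps_u,\m)=c_2\,\eps^{\frac{st}{s+t}} .$$
\end{theorem}

The first identity implies \eqref{eq:FF}. Indeed, the measures of mass at most $1$ are the positive forms of norm at most $1$ on the separable $C^*$-algebra generated by $\cA_0$ (see \cite[Section~4.1]{FF1}), so they form a weak-$*$ sequentially compact set. The second identity, with $s=t=2$, gives the converse.

\begin{corollary}\label{cor:converse}
A positive operator-valued measure $\Gamma d\gamma$ on $G\times\widehat G$ is a semi-classical measure if and only if its mass $m_0=\int\Tr\,\Gamma\,d\gamma$ is finite. In that case there is a family $(u^\eps)_{\eps>0}$ with $\|u^\eps\|_2^2=m_0$ such that, for all $\eps>0$ and $\sigma\in\cA^{2,2}$,
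$$\Big|(\Op_\eps(\sigma)u^\eps,u^\eps)-\int_{G\times\widehat G}\Tr(\sigma\Gamma)\,d\gamma\Big|\le C\,\eps\,m_0\,|\sigma|_{2,2},$$
where $C$ depends only on $G$.
\end{corollary}

Proposition~\ref{prop:saturation} below shows that $O(\eps)$ cannot be replaced by $o(\eps)$, even for one fixed measure and one fixed symbol in $\cA_0$.

\subsection{Proof of Theorem~\ref{thm:group}}

We prove here that the two identities hold with finite constants. That $c_1$ and $c_2$ are positive is shown in Section~\ref{sec:exgroup}.

\medskip

\noindent$\bullet$ \emph{Reduction to $\eps=1$.} Set $A_\m(a,w)=\int a(x)\Tr(\pi(w)\Gamma(x,\pi))\,d\gamma$. Then
$$\ell^\eps_u(\sigma)-\m(\sigma)=\int_G\big(A_u(h_\cdot(w),\delta_\eps w)-A_\m(h_\cdot(w),w)\big)\,dw .$$
For fixed $a$, the functions $A_u(a,\cdot)$ and $A_\m(a,\cdot)$ are continuous. We may take for $h$ the product of $a(x)$ with an approximate Dirac mass in $w$. Hence $d_{s,t}(\ell^\eps_u,\m)$ is the least constant $d$ such that
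\begin{equation}\label{eq:dual}
|A_u(a,\delta_\eps w)-A_\m(a,w)|\le d\,\big([a]_s+|w|^t\|a\|_\infty\big)
\end{equation}
for all $w\in G$ and all bounded $a$ with $[a]_s<\infty$.

Let $r=\eps^{t/(s+t)}$ and $R=r/\eps$, so that $r^s=R^{-t}=\eps^{st/(s+t)}$. Let $u_1=r^{Q/2}u\circ\delta_r$, and let $\m_1$ be the image of $\m$ under $(x,\pi)\mapsto(\delta_{1/r}x,\pi\circ\delta_R)$. The left-hand side of \eqref{eq:dual} is the modulus of $A_{u_1}-A_{\m_1}$ at $(a\circ\delta_r,\delta_{1/R}w)$. Since $[a\circ\delta_r]_s=r^s[a]_s$, we get
$$d_{s,t}(\ell^\eps_u,\m)=\eps^{\frac{st}{s+t}}\,d_{s,t}(\ell^1_{u_1},\m_1).$$
The maps $u\mapsto u_1$ and $\m\mapsto\m_1$ are bijections of $\mathbb S$ and $\cM$, so we may assume that $\eps=1$.

Let $\Lambda(a)=\sup_{x,j}|L_{x,j}|$, with the notation of \eqref{eq:holder} and with $\Lambda(a)=0$ if $s\le1$. Taking $y=q(w)^{-1}e_j$ in \eqref{eq:holder}, and using $s/\upsilon_j\le2$, we find
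$$q(w)\Lambda(a)\le2q(w)^2\|a\|_\infty+[a]_s .$$
Moreover $q(w)^2\le n|w|^t$. It is therefore enough to associate with each $u$ a measure $\m$, and with each $\m$ a function $u$, in such a way that
\begin{equation}\label{eq:goal}
|A_u(a,w)-A_\m(a,w)|\le C\big([a]_s+q(w)\Lambda(a)+q(w)^2\|a\|_\infty\big).
\end{equation}

\medskip

\noindent$\bullet$ \emph{From functions to measures.} Following \cite{BFF}, we set $u_y=b(y^{-1}\cdot)\,u$ and $\m=\widehat{u_y}(\pi)\widehat{u_y}(\pi)^*\,dy\,d\mu(\pi)$. By \eqref{eq:plancherel}, $\m\in\cM$ and
$$A_\m(a,w)=\int_Gu(xw)\overline{u(x)}\Big(\int_Ga(xz^{-1})\,b(zw)\,b(z)\,dz\Big)dx .$$
On the support of $b$, we have $a(xz^{-1})=a(x)-L_x(z)+O([a]_s)$. Since $b$ is even, $\int L_x\,b^2=0$. Thus \eqref{eq:goal} follows from \eqref{eq:window2}.

\medskip

\noindent$\bullet$ \emph{From measures to functions.} Choose $D$ larger than the norm of any product of three elements of $B(1)$. Let $V\subset G$ be a maximal set such that $\|v^{-1}\tilde v\|\ge D$ for distinct $v,\tilde v\in V$. The sets $vB(1)$ are $1$-separated. In particular $V$ is countable, and we enumerate it. Let $y_0,\dots,y_{n'}\in B(1/2)$ be the vertices of a non-degenerate simplex of $\R^{n'}\times\{0\}$ with barycentre $0$.

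Let $\lambda$ be a large constant. For $x\in G$, let $v_i(x)$ be the first $v\in V$ with $\|(x\,(\lambda y_i))^{-1}v\|<D$; it exists by maximality. The point $(x^{-1}v_i(x))'$ is within distance $D$ of $\lambda y_i'$. If $\lambda$ is large enough, these $n'+1$ points are the vertices of a non-degenerate simplex containing $0$. The barycentric coordinates of $0$ define Borel functions $\theta_v\ge0$, $v\in V$, such that
$$\sum_v\theta_v(x)=1,\qquad\sum_v\theta_v(x)\,(x^{-1}v)'=0,\qquad\theta_v(x)=0\ \text{ if }\|x^{-1}v\|>C .$$
By \eqref{eq:holder}, $\sum_v\theta_v(x)a(v)=a(x)+O([a]_s)$. The functions $\varphi^v=A_\m(\theta_v,\cdot)$ belong to $\cP(G)$ and satisfy
$$\sum_v\varphi^v(0)=1,\qquad A_\m(a,w)=\sum_va(v)\varphi^v(w)+O([a]_s).$$

We apply Proposition~\ref{prop:root} to $\varphi^v$, with the points $y_i$ and the space $\mathcal E$ of affine functions of $x'$. This gives a function $f_v$, and we set $u_v=f_v(v^{-1}\cdot)$. Since $\overline p=0$ for the linear functions $p\in\mathcal E$, we have
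\begin{align*}
A_{u_v}(a,w)&=a(v)\varphi_{f_v}(w)+A_{f_v}(L_v,w)+O([a]_s)\,\varphi^v(0)\\
&=a(v)\varphi^v(w)+O\big([a]_s+q(w)\Lambda(a)+q(w)^2\|a\|_\infty\big)\,\varphi^v(0).
\end{align*}
The function $u=\sum u_v$ belongs to $\mathbb S$. By the first inequality of \eqref{eq:paste}, $A_u(a,w)$ differs from $\sum_vA_{u_v}(a,w)$ by at most $q(w)^2\|a\|_\infty$. This proves \eqref{eq:goal}. \qed

\section{Filtered manifolds}\label{sec:manifolds}

\subsection{Symbols, operators and measures}

Let $M$ be a compact manifold without boundary, of dimension $n$, with a smooth positive density $dx$. We assume that it is filtered of step $k\ge2$: there are subbundles $H^1\subset\dots\subset H^k=TM$ whose sections satisfy $[H^i,H^j]\subset H^{i+j}$. A local frame $(X_j)$, with integer weights $\upsilon_j\in[1,k]$, is \emph{adapted} if the $X_j$ with $\upsilon_j\le i$ span $H^i$. Then
$$[X_i,X_j]=\sum_{\upsilon_l\le\upsilon_i+\upsilon_j}c_{ij}^l\,X_l .$$
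The frame identifies the osculating group $G_x$ with $\R^n$, the structure constants being the $c^l_{ij}(x)$ with $\upsilon_l=\upsilon_i+\upsilon_j$. We denote the group law by $\cdot_x$. We write $\exp_xv$ for the time-one flow of $\sum v_jX_j$ issued from $x$.

A symbol $\sigma$ is given by a Schwartz density $h_x(w)dw$ on $G_x$ which depends smoothly on $x$, through $\sigma(x,\pi)=\int h_x(w)\pi(w)dw$. We fix a finite partition of unity $(\psi_\beta)$ subordinate to open sets $U_\beta$, and an adapted frame near each $\overline{U_\beta}$. We also fix $\chi\in C_c^\infty(\R^n)$, of small support and equal to $1$ near $0$. The semi-classical version of the quantization of \cite{FFF} is
$$\Op_\eps(\sigma)u(x)=\sum_\beta\psi_\beta(x)\int h^\beta_x(w)\,\chi(\delta_\eps w)\,u(\exp^\beta_x\delta_\eps w)\,dw ,$$
where the index $\beta$ refers to the frame. With $\jw=1+\|w\|$, we set
$$\|\sigma\|_*=\max_{\beta,\ |\alpha|\le1,\ |\alpha'|\le2}\ \sup_{x\in U_\beta,\ w\in\R^n}\jw^{n+3}\,|X_x^\alpha\partial_w^{\alpha'}h^\beta_x(w)| .$$

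We define $\mathbb S$ and $\ell^\eps_u$ as before. The set $\cM$ now consists of the linear forms
$$\m(\sigma)=\int_M\int_{G_x}h_x(w)\varphi_x(w)\,dw\,d\nu(x),$$
where $\nu$ is a probability measure on $M$ and $\varphi_x\in\cP(G_x)$ is a Borel family with $\varphi_x(0)=1$. This is the form taken by an operator-valued probability measure after disintegration over $M$, with $\varphi_x(w)=\int\Tr(\pi(w)\Gamma(x,\pi))\,d\gamma_x(\pi)$. Conversely, $\m$ is a state of the $C^*$-algebra of symbols, and its decomposition as in \cite[Appendix~B]{FF1} gives back $\Gamma d\gamma$. We shall only use the pairs $(\nu,\varphi)$. Let $d_*$ be the distance dual to $\|\cdot\|_*$.

\begin{theorem}\label{thm:manifold}
Let $M$ be a compact filtered manifold of step $k\ge2$. There exists $C>0$ such that, for $0<\eps\le1$,
$$\sup_{u\in\mathbb S}\ \inf_{\m\in\cM}d_*(\ell^\eps_u,\m)\le C\eps^{\frac2{k+1}},\qquad\sup_{\m\in\cM}\ \inf_{u\in\mathbb S}d_*(\ell^\eps_u,\m)\le C\eps^{\frac2{k+1}} .$$
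For every $k\ge2$, there is a compact equiregular sub-Riemannian manifold of step $k$, with a global adapted frame, on which both quantities are at least $c\,\eps^{2/(k+1)}$ for some $c>0$ and all small $\eps$.
\end{theorem}

In particular, every element of $\cM$ is the semi-classical measure of a normalised family. The lower bounds are proved in Section~\ref{sec:exmanifold}. For the upper bounds we may assume that $\eps$ is small and that $\|\sigma\|_*\le1$. From now on,
$$R=\eps^{-\frac1{k+1}},\qquad r=\eps R=R^{-k}\le R^{-2},$$
and we have to make errors of size $O(R^{-2})$.

\subsection{Comparison with the osculating groups}

Let $\mathcal K$ be the space of real matrices $K$ such that $K_{lj}=0$ unless $\upsilon_j=1$ and $\upsilon_l=k$. They have trace zero, and the product of two of them is zero. They vanish on brackets and take central values. Consequently, $I+K$ is an automorphism of every $G_x$, with inverse $I-K$.

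Let $K$ range in a bounded subset of $\mathcal K$. We say that a $C^1$ map $\Theta:B(R)\to\R^n$ is \emph{of type $K$} if
$$\Theta(0)=0\qquad\text{and}\qquad d\Theta(w)=I+R^{-1}K+O(R^{-2}\jw),$$
uniformly with respect to $\eps$ and to all other parameters. In this case $(I+R^{-1}K')\Theta$ is of type $K+K'$.

In the next lemma a frame is fixed, $x$ and $y$ stay in a compact subset of its domain, $z\in B(1)$ and $w\in B(R)$. We set $\Phi_y(z)=\exp_y(\delta_rz)$. The maps $\Theta$ depend continuously on the parameters. The proof is given in Appendix~\ref{app}.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item We have $\exp_{\Phi_y(z)}(\delta_\eps w)=\Phi_y\big(z\cdot_y\delta_{1/R}\Theta_{y,z}(w)\big)$, with $\Theta_{y,z}$ of type $K(y,z)$. The matrix $K(y,z)$ is independent of $\eps$, smooth in $y$, and polynomial of degree at most $k$ in $z$. Moreover, $\delta_{1/R}\Theta_{y,z}(w)=\delta_{1/R}w+O(r)$, and $\Phi_y^*dx=j_y(1+O(r))\,dz$ with $j_y>0$ independent of $z$.
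\item If ${\rm dist}(x,y)=O(r)$ for a Riemannian distance, then $z\cdot_y\delta_{1/R}w=z\cdot_x\delta_{1/R}\Theta_z(w)$, with $\Theta_z$ of type $K'(z)$. The matrix $K'(z)$ is uniformly bounded and continuous in $(x,y,z)$.
\item If a second adapted frame, taken in a bounded subset of $C^\infty$, defines the same coordinates on $G_x$, then its exponential map satisfies $\widetilde{\exp}_x(\delta_\eps w)=\exp_x(\delta_\eps\Theta(w))$, with $\Theta$ of type $0$.
\end{enumerate}
\end{lemma}

We call a function $h$ on $\R^n$ \emph{admissible} if it is supported in $B(R/2)$ and $\partial^\alpha h=O(\jw^{-n-3})$ for $|\alpha|\le2$. We write $D_Kh(w)=(Kw)\cdot\nabla h(w)$.

\begin{lemma}\label{lem:subst}
Let $h$ be admissible and let $\Theta$ be of type $K$. There are functions $E_1,E_2=O(R^{-2}\jw^{-n-1})$, supported in $B(R)$, such that for all locally integrable $g$,
\begin{align}
\int h\;(g\circ\Theta)\,dw&=\int(h-R^{-1}D_Kh+E_1)\,g\,dw,\label{eq:push}\\
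\int h\,g\,dw&=\int(h+R^{-1}D_Kh+E_2)\,(g\circ\Theta)\,dw.\label{eq:pull}
\end{align}
\end{lemma}

\begin{proof}
We have $d\Theta=I+O(1/R)$. Hence $\Theta$ is a diffeomorphism onto a set which contains $B(3R/4)$, and $\Theta^{\pm1}(w)-w=O(\|w\|/R)$. More precisely,
$$\Theta^{\pm1}(w)=w\pm R^{-1}Kw+O(R^{-2}\jw^2).$$
Since $K$ has trace zero, the Jacobians are $1+O(R^{-2}\jw)$. It remains to change variables and to expand $h\circ\Theta^{\pm1}$ by Taylor's formula.
\end{proof}

For small $v$, the map $x\mapsto\exp_xv$ is injective with Jacobian close to $1$. So a term $O(R^{-2}\jw^{-n-1})$ in a kernel contributes $O(R^{-2})$ to the operator norm. In particular, multiplying $h^\beta_x$ by a smooth cut-off in $w/R$ changes the operators, and the numbers $\m(\sigma)$, by $O(R^{-2})$. We may thus assume that the kernel is admissible in whichever frame we use, and drop $\chi$.

Two frames define the same coordinates on $G_x$ after a constant, weight-preserving, linear change of one of them. Such a change does not affect the value at $x$ of the local operator, because $h_x(w)dw$ is a density. Lemma~\ref{lem:geom}(3) and \eqref{eq:push} therefore give, in $L^2$ of any fixed compact subset of $U_\beta$,
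\begin{equation}\label{eq:oneframe}
\Op_\eps(\sigma)u(x)=\int h^\beta_x(w)\,u(\exp^\beta_x\delta_\eps w)\,dw+O(R^{-2}\|u\|_2).
\end{equation}

The terms $R^{-1}D_Kh$ are too large to be neglected. The next lemma removes them when the corresponding moments are known.

\begin{lemma}\label{lem:compensate}
Let $\Theta_z$, $z\in B(1)$, be a continuous family of maps of type $K(z)$, with $K$ continuous. Let $\overline K\in\mathcal K$ be bounded, and set $\alpha=I+R^{-1}\overline K$. Let $\varphi\in\cP(G_y)$ and $\tilde\varphi=\varphi\circ\alpha^{-1}\circ\delta_R\in\cP(G_y)$. Suppose that $F\in L^2(G_y,\cH)$ is supported in $B(1)$ and satisfies
$$\varphi_F(\omega)=\tilde\varphi(\omega)+O(\|\omega\|^2)\varphi(0),\qquad A_F(K,\omega)=\overline K\tilde\varphi(\omega)+O(\|\omega\|)\varphi(0).$$
Then, for admissible $h$,
$$\iint h(w)\big(F(z\cdot_y\delta_{1/R}\Theta_z(w)),F(z)\big)_{\cH}\,dz\,dw=\int h\,\varphi\,dw+O(R^{-2})\varphi(0).$$
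\end{lemma}

\begin{proof}
We apply \eqref{eq:push} for each $z$, and we use $\|\delta_{1/R}w\|\le\|w\|/R$. Up to $O(R^{-2})\varphi(0)$, the left-hand side is equal to
$$\int\Big(h(w)\,\varphi_F(\delta_{1/R}w)-R^{-1}\big(A_F(K,\delta_{1/R}w)\,w\big)\cdot\nabla h(w)\Big)dw,$$
and hence to $\int(h-R^{-1}D_{\overline K}h)\,(\varphi\circ\alpha^{-1})\,dw$. We conclude by \eqref{eq:push} with $\Theta=\alpha$ and $g=\varphi\circ\alpha^{-1}$.
\end{proof}

\subsection{Proof of the upper bounds in Theorem~\ref{thm:manifold}}
\mbox{}

\medskip

\noindent$\bullet$ \emph{From functions to measures.} Let $u\in\mathbb S$. We fix $\beta$ and work in the corresponding frame. For $y\in{\rm supp}\,\psi_\beta$, we set
$$f_y=b\,(u\circ\Phi_y),\qquad\overline K(y)=\int K(y,z)\,b(z)^2dz,\qquad\alpha_y=I+R^{-1}\overline K(y).$$
We regard $f_y$ as a function on $G_y$, and we define $\varphi^\beta_y=\varphi_{f_y}\circ\delta_{1/R}\circ\alpha_y\in\cP(G_y)$. Consider
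$$\m_\beta(\sigma)=\int\psi_\beta(y)\int h_y(w)\varphi_y^\beta(w)\,dw\,dy .$$
For fixed $z$, the change of variables $y\mapsto x=\Phi_y(z)$ is $O(r)$-close to the identity in $C^1$. Hence $\sum_\beta\int\psi_\beta(y)\varphi^\beta_y(0)\,dy=1+O(r)$, and $\sum_\beta\m_\beta=(1+O(r))\,\m$ for some $\m\in\cM$.

We write $\varphi^\beta_y$ as an integral over $z$. For each $(y,z)$, we apply \eqref{eq:pull} to the map $\alpha_y^{-1}\Theta_{y,z}$, which is of type $K(y,z)-\overline K(y)$. By Lemma~\ref{lem:geom}(1),
$$f_y\big(z\cdot_y\delta_{1/R}\Theta_{y,z}(w)\big)=\big(b(z\cdot_y\delta_{1/R}w)+O(r)\big)\,u(\exp_x\delta_\eps w).$$
We now take $x$ as the variable of integration. Replacing $y$ by $x$ in $\psi_\beta$, $h$, $K$, $\overline K$ and the group law costs $O(r)$. We obtain
$$\m_\beta(\sigma)=\iint\psi_\beta(x)\,\tilde h_x(w)\,u(\exp_x\delta_\eps w)\,\overline{u(x)}\,dw\,dx+O(R^{-2}),$$
where
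$$\tilde h_x(w)=\int\big(h_x+R^{-1}D_{K(x,z)-\overline K(x)}h_x\big)(w)\;b(z\cdot_x\delta_{1/R}w)\,b(z)\,dz .$$
By \eqref{eq:window2} and the definition of $\overline K$, we have $\tilde h_x=h_x+O(R^{-2}\jw^{-n-1})$. Summing over $\beta$ gives $\m(\sigma)=\ell^\eps_u(\sigma)+O(R^{-2})$.

\medskip

\noindent$\bullet$ \emph{From measures to functions.} Let $\m=(\nu,\varphi)\in\cM$. At each $y\in M$, we use the frame of the first index $\beta$ with $y\in{\rm supp}\,\psi_\beta$. Choose a constant $D$ such that the points $z\cdot_y\delta_{1/R}\Theta_{y,z}(w)$ of Lemma~\ref{lem:geom}(1) all lie in $B(D)$. Let $V\subset M$ be a maximal set such that the cells $\Phi_v(B(D))$, $v\in V$, are disjoint. It is finite, for reasons of volume. Cells have diameter $O(r)$, so there is a Borel partition $(M_v)_{v\in V}$ of $M$ with ${\rm dist}(x,v)=O(r)$ for $x\in M_v$. On $M_v$ we use the frame of $v$.

We first move $\varphi_x$ from $G_x$ to $G_v$, for $x\in M_v$. Let $K'$ be given by Lemma~\ref{lem:geom}(2) with $y=v$. Set $\overline K=\int K'b^2$ and $\alpha=I+R^{-1}\overline K$. We write $\varphi_x\circ\alpha^{-1}\circ\delta_R=(\pi(\cdot)\xi,\xi)$, with $\pi$ a representation of $G_x$, and we set
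$$F(z)=b(z)\pi(z)\xi,\qquad\varphi_{x,v}(w)=\int\big(F(z\cdot_v\delta_{1/R}w),F(z)\big)\,dz .$$
Then $\varphi_{x,v}\in\cP(G_v)$ and $\varphi_{x,v}(0)=1$. The integrand can be written in terms of $\varphi_x$ alone, so $\varphi_{x,v}$ is Borel in $x$. By \eqref{eq:window2}, $F$ satisfies the hypotheses of Lemma~\ref{lem:compensate} on $G_x$. Thus $\int h_v\varphi_{x,v}\,dw=\int h_v\varphi_x\,dw+O(R^{-2})$. Since $h_x-h_v=O(r\jw^{-n-3})$, the functions $\varphi^v=\int_{M_v}\varphi_{x,v}\,d\nu(x)\in\cP(G_v)$ satisfy
\begin{equation}\label{eq:discrete}
\sum_v\varphi^v(0)=1,\qquad\m(\sigma)=\sum_v\int h_v\varphi^v\,dw+O(R^{-2}).
\end{equation}

We now take square roots. Let $\mathcal E$ be the space of polynomials of degree at most $k$, and fix points $y_i$ as in Proposition~\ref{prop:root}. Let $\overline K_v$ be the mean of the matrices $K(v,y_i)$. We apply the proposition on $G_v$ to $\varphi^v\circ(I-R^{-1}\overline K_v)\circ\delta_R$; its constants are uniform in $v$. The resulting function $f_v$ satisfies the hypotheses of Lemma~\ref{lem:compensate} for $\varphi^v$ and the maps $\Theta_{v,z}$.

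Let $u$ be equal to $j_v^{-1/2}f_v\circ\Phi_v^{-1}$ on the cell of $v$, and to $0$ outside the cells. Then $\|u\|_2^2=1+O(r)$. By the choice of $D$, two different cells do not interact in the main term of \eqref{eq:oneframe}. We use \eqref{eq:oneframe} once for each frame, and then Lemma~\ref{lem:geom}(1). Freezing the kernel and the density at $v$ costs $O(r)\|f_v\|_2^2$, as one sees by the change of variables $w\mapsto\Theta_{v,z}(w)$ and the Cauchy--Schwarz inequality. Hence
$$(\Op_\eps(\sigma)u,u)=\sum_v\iint h_v(w)\,f_v\big(z\cdot_v\delta_{1/R}\Theta_{v,z}(w)\big)\overline{f_v(z)}\,dz\,dw+O(R^{-2}).$$
By Lemma~\ref{lem:compensate} and \eqref{eq:discrete}, this is $\m(\sigma)+O(R^{-2})$. It remains to normalise $u$. \qed

\section{Examples}\label{sec:examples}

In this section we prove the lower bounds. We denote by $\mathsf R_g$ the right translation, $\mathsf R_gu(x)=u(xg)$.

\subsection{Interference and concentration on a group}\label{sec:exgroup}

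Take $\eps=1$ and $y=5e_1$. Let $a$ be a smooth function of $x_1$ with $0\le a\le1$, equal to $1$ for $|x_1|\le1$ and to $0$ for $|x_1|\ge2$. We write $d=d_{s,t}(\ell^1_u,\m)$.

Let $u=(b+2\mathsf R_y^{-1}b)/\sqrt5$. Then $A_u(a,0)=1/5$ and $A_u(a,y)=2/5$, whereas $|A_\m(a,y)|\le A_\m(a,0)$ for every $\m\in\cM$. By \eqref{eq:dual}, $1/5\le d\,(2[a]_s+5^t)$. Hence $c_1>0$.

Next, let $\m_0$ be the Dirac mass at $x=0$ and at the trivial representation, so that $A_{\m_0}(a,w)=a(0)$. Let $u\in\mathbb S$. By \eqref{eq:dual}, we have $A_u(a,0)\ge1-Cd$ and $|\varphi_u(y)|\ge1-Cd$. The first inequality says that $u$ has mass at most $Cd$ outside the strip $|x_1|\le2$. This strip is disjoint from its translate by $y$, so $|\varphi_u(y)|\le2\sqrt{Cd}$. Hence $c_2>0$, and the proof of Theorem~\ref{thm:group} is complete.

The same measure shows that the rate of realisation saturates.

\begin{proposition}\label{prop:saturation}
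There exist $\sigma\in\cA_0$ and $c>0$ such that $|\ell^\eps_u(\sigma)-\m_0(\sigma)|\ge c\,\eps$ for all $u\in\mathbb S$ and $0<\eps\le1$.
\end{proposition}

\begin{proof}
Take the kernel $a(x)h(w)$, where $a,h\in C_c^\infty(G)$, $a(0)=1$, $0\le a\le(1+x_1^2)^{-1/2}$, and $h$ is a probability density supported in $\{1\le w_1\le2\}$. Then $\m_0(\sigma)=1$. Let $\eta=|\ell^\eps_u(\sigma)-1|$, which we may assume to be small.

There is $w\in{\rm supp}\,h$ such that $T=\mathsf R_{\delta_\eps w}$ satisfies ${\rm Re}\,(Tu,au)\ge1-\eta$. It follows that $\int(1-a^2)|u|^2\le2\eta$ and $\|Tu-au\|_2^2\le2\eta$. If $S$ is the multiplication by $e^{ix_1}$, we deduce that $\|Tu-u\|_2+\|Su-u\|_2\le C\sqrt\eta$. Now
$$(e^{i\eps w_1}-1)(STu,u)=([T,S]u,u)=([T-1,S-1]u,u)=O(\eta),$$
and $(STu,u)=1+O(\sqrt\eta)$. Therefore $\eps\le C\eta$.
\end{proof}

\subsection{A nilmanifold of step $k$}\label{sec:exmanifold}

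We now prove the lower bounds of Theorem~\ref{thm:manifold}. They come from a bracket of length $k+1$ which the osculating groups do not see. For $k=2$, the exponent $2/3$ is the one found by Montgomery \cite{Mon} for a magnetic field vanishing along a curve.

Let $\widetilde N$ be the filiform group of step $k+1$. Its Lie algebra has the basis $P,Q_1,\dots,Q_{k+1}$, and the non-zero brackets are $[P,Q_j]=Q_{j+1}$, $j\le k$. Set $Z=Q_{k+1}$ and $N=\widetilde N/\exp(\R Z)$. Let $N'$ be a second copy of $N$, with basis $P',Q'_1,\dots,Q'_k$. Let $L$ be the quotient of $\widetilde N\times N'$ in which $Z$ is identified with $Q'_k$. Its structure constants are rational, so it has a cocompact lattice. We let $M$ be the left quotient of $L$ by this lattice, with its invariant measure.

The fields $P,Q_1,P',Q_1'$ generate an equiregular sub-Riemannian structure of step $k$. We quantize with the global adapted frame $P,P',Q_j,Q'_j$, $1\le j\le k$, where $P,P'$ have weight $1$ and $Q_j,Q_j'$ have weight $j$. All the osculating groups are equal to $N\times N'$. For $w=(w_0,\dots,w_k)$, set $\mathbf e(w)=\exp(w_0P+\sum_{j=1}^kw_jQ_j)\in\widetilde N$. For a kernel $h(w,w')$ which does not depend on $x$,
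\begin{equation}\label{eq:opnil}
\Op_\eps(\sigma)=\iint h(w,w')\,\mathsf R_{\mathbf e(\delta_\eps w)}\mathsf R_{\delta_\eps w'}\,dw\,dw'+O(\eps^2\|\sigma\|_*),
\end{equation}
and the two translations commute. If $\varrho$ is a unitary representation of $N'$, we write $\varrho[g]=\int g(w')\varrho(w')dw'$. We extend this notation to the algebra $L^1(N')$ with a unit adjoined.

\medskip

\noindent$\bullet$ \emph{A commutator word.} Let $\mathbf c(g,g')=[g,[g,\dots,[g,g']]]$ be the group commutator with $k$ brackets. It is trivial on $N$, and on $\widetilde N$ we have $\mathbf c(\exp A,\exp A')=\exp({\rm ad}_A^kA')$. Let $w^0,w^1,w^2$ lie in small fixed neighbourhoods of $0$, $(1,0,\dots,0)$ and $(0,1,0,\dots,0)$ respectively. Let $J=\lfloor R\rfloor$. For a map $V$ from $\R^{k+1}$ to a group, we set
$$\mathbf C[V]=\mathbf c\Big(\big(V(w^0)^{-1}V(w^1)\big)^J,\ \big(V(w^0)^{-1}V(w^2)\big)^J\Big).$$
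Brackets of length $k+1$ only depend on the components along $P$ and $Q_1$, and $(R\eps)^{k+1}=\eps^k$. Therefore, for small $\eps$,
\begin{equation}\label{eq:word}
\mathbf C[\mathbf e\circ\delta_\eps]=\exp(\tau\eps^kZ)\qquad\text{with}\quad\tfrac12\le\tau\le\tfrac32 .
\end{equation}

Fix a probability density $h_1\in C_c^\infty(\R^{k+1})$ which is positive on $B(2)$. Let $V$ be a strongly continuous family of unitary operators, and let $\zeta,\zeta'$ be vectors of norm at most $1$. We claim that
\begin{equation}\label{eq:move}
{\rm Re}\int h_1(w)\,(V(w)\zeta,\zeta')\,dw\ge1-\eta\quad\Longrightarrow\quad\|\mathbf C[V]\zeta-\zeta\|\le CR\sqrt\eta
\end{equation}
for a suitable choice of the $w^i$. Indeed, $\int h_1\|V(w)\zeta-\zeta'\|^2dw\le2\eta$, so we can choose the $w^i$ with $\|V(w^i)\zeta-\zeta'\|\le C\sqrt\eta$. Then $\mathbf C[V]$ is a product of $O(R)$ unitary operators, each of which moves $\zeta$ by $O(\sqrt\eta)$.

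\medskip

\noindent$\bullet$ \emph{A measure which is far from all functions.} Choose a non-zero self-adjoint element $h_2$ of the convolution algebra $\mathcal S(N')$ such that $\int h_2(w')e^{i\lambda w'_k}dw'_k=0$ for $\lambda\notin[1,2]$. After multiplication by a real number, $h_2$ has norm $1$ in $C^*(N')$, and some state takes the value $1$ on it. In other words, there is $\varphi'\in\cP(N')$ with $\varphi'(0)=1$ and $\int h_2\varphi'=1$. Let $\m$ be given by $\varphi_x(w,w')=\varphi'(w')$ and any $\nu$. Let $\sigma$ have the kernel $h_1\otimes h_2$, so that $\m(\sigma)=1$.

Let $u\in\mathbb S$ and $\eta=|\ell^\eps_u(\sigma)-1|+C\eps^2$. Set $\zeta=\int h_2(w')\mathsf R_{\delta_\eps w'}u\,dw'$. By \eqref{eq:opnil}, the hypothesis of \eqref{eq:move} holds with $V(w)=\mathsf R_{\mathbf e(\delta_\eps w)}$ and $\zeta'=u$. Hence $\|\zeta\|_2\ge1-\eta$ and, by \eqref{eq:word},
$$\|\mathsf R_{\exp(\tau\eps^kZ)}\zeta-\zeta\|_2\le CR\sqrt\eta .$$
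The vector $\zeta$ lies in the spectral subspace of $-i\eps^kZ$ for the interval $[1,2]$. So the left-hand side is at least $|e^{i/2}-1|\,\|\zeta\|_2$. We conclude that $\eta\ge cR^{-2}$, which is the second lower bound.

\medskip

\noindent$\bullet$ \emph{A function which is far from all measures.} Let $\vartheta>0$ be a small number, to be fixed independently of $\eps$. Constants written $C$, or implied in $O(\cdot)$, do not depend on $\vartheta$, and $\eps$ is assumed small in terms of $\vartheta$.

Let $\varpi$ be the representation of $\widetilde N$ on $L^2(\R)$ defined by $\varpi(P)=\partial_t$ and $\varpi(Q_j)=it^{k+1-j}/(k+1-j)!$. Let $\pi'$ be an irreducible representation of $N'$ with $\pi'(Z)=i$. It has infinite dimension, and we identify its space with $L^2(\R)$ in any way. We claim that there are a unit vector $\Xi$ in the algebraic tensor product $\mathcal S(\R)\otimes L^2(\R)$, self-adjoint elements $p_0,p_1\in C_c^\infty(N')$, and $h_3\in\mathcal S(N')$ of norm at most $1$ in $C^*(N')$, such that
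\begin{equation}\label{eq:Xi}
\|(\varpi(P)+i\pi'[p_0])\Xi\|<\vartheta,\qquad\|(\varpi(Q_1)+i\pi'[p_1])\Xi\|<\vartheta,\qquad\pi'[h_3]\Xi=\Xi .
\end{equation}
Here $\varpi$ acts on the first factor and $\pi'$ on the second. The idea of such almost invariant vectors is that of amenable representations \cite{Bek}.

To prove the claim, we normalise the function $g((t+t')/S)\,g(S^k(t-t'))$, where $g\in C_c^\infty(\R)$ is non-zero and $S$ is large. Its images under $\partial_t+\partial_{t'}$ and $t^k-t'^k$ have norm $O(1/S)$. We approximate it in $\mathcal S(\R^2)$ by a finite sum $\sum\xi_j\otimes\xi_j'$. On the span of the $\xi'_j$, the symmetric operators $-i\partial_{t'}$ and $-t'^k/k!$ coincide with bounded self-adjoint operators. By Kaplansky's density theorem, these are strong limits of operators $\pi'[p]$ with $p\in C_c^\infty(N')$ self-adjoint. This gives the two inequalities. They persist if we perturb the $\xi'_j$ slightly, so as to put them in a bounded spectral subspace of $\pi'(-\Delta)$, where $\Delta$ is the sub-Laplacian of $N'$. Finally, for $\phi\in C_c^\infty(\R)$, there is $h_3\in\mathcal S(N')$ with $\pi[h_3]=\phi(\pi(-\Delta))$ for all $\pi\in\widehat{N'}$, by Hulanicki's theorem \cite{Hul} (see \cite[Chapter~4]{FR}). We take $0\le\phi\le1$, equal to $1$ on a large interval. This proves \eqref{eq:Xi}.

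We rescale $\varpi$ by dividing $\varpi(P)$ by $r$ and $\varpi(Q_j)$ by $r^j$. Since $r^{k+1}=\eps^k$, the tensor product of the rescaled representation with $\pi'\circ\delta_{1/\eps}$ is a representation of $L$. We apply Lemma~\ref{lem:compact} on $L$ to its coefficient associated with $\Xi$. If the radius is fixed and small enough, the resulting function defines $u\in\mathbb S$ on $M$, and \eqref{eq:approxroot} remains valid for its autocorrelation on $M$. By \eqref{eq:opnil}, for kernels independent of $x$,
\begin{equation}\label{eq:ellu}
\ell^\eps_u(\sigma)=\iint h(w,w')\big(\varpi(\mathbf e(\delta_{1/R}w))\,\pi'(w')\,\Xi,\Xi\big)\,dw\,dw'+O(\eps^2\|\sigma\|_*).
\end{equation}

Consider the unitary elements $U(w)=\exp\big(i(w_0p_0+w_1p_1)/R\big)$ of the convolution algebra of $N'$. Let $\sigma_1$ and $\sigma_2$ have the kernels
$$h_1(w)\,(U(w)*h_3)(w')\qquad\text{and}\qquad h_1(w)\,(\mathbf C[U]*h_3)(w').$$
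In each algebra $L^1(N')$ with a submultiplicative polynomial weight, the elements $U(w)^{\pm1}$, $w\in{\rm supp}\,h_1$, have norm at most $e^{C_\vartheta/R}$. Hence $\mathbf C[U]$ is bounded in these algebras. Left-invariant derivatives fall on $h_3$, and it follows that $\|\sigma_1\|_*+\|\sigma_2\|_*\le C_\vartheta$, uniformly in $\eps$ and in the $w^i$.

Set $V_0(w)=\varpi(\mathbf e(\delta_{1/R}w))\,\pi'[U(w)]$. This is the value at time one of a one-parameter unitary group. Applying its generator to $\Xi$ and using \eqref{eq:Xi}, we get
$$\|V_0(w)\Xi-\Xi\|\le C\vartheta R^{-1}+C_\vartheta R^{-2}\le C'\vartheta R^{-1},\qquad w\in{\rm supp}\,h_1 .$$
By \eqref{eq:word}, $\mathbf C[V_0]=e^{i\tau}\pi'[\mathbf C[U]]$, and this operator moves $\Xi$ by $O(\vartheta)$. So \eqref{eq:ellu} gives, for every choice of the $w^i$,
\begin{equation}\label{eq:values}
{\rm Re}\,\ell^\eps_u(\sigma_1)\ge1-C\vartheta^2R^{-2},\qquad\ell^\eps_u(\sigma_2)=e^{-i\tau}+O(\vartheta).
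\end{equation}

Suppose now that $\m=(\nu,\varphi)$ satisfies $d_*(\ell^\eps_u,\m)\le\vartheta^2R^{-2}/C_\vartheta$. Write $\int\varphi_x\,d\nu=(\varrho(\cdot)\zeta',\zeta')$, with $\varrho$ a representation of $N\times N'$. Set $\zeta=\varrho[h_3]\zeta'$ and $V(w)=\varrho(w)\,\varrho[U(w)]$ for $w\in N$. Then
$$\m(\sigma_1)=\int h_1(w)\,(V(w)\zeta,\zeta')\,dw$$
has real part at least $1-C\vartheta^2R^{-2}$. We choose the $w^i$ as in \eqref{eq:move}. The word $\mathbf c$ is trivial on $N$, so $\mathbf C[V]=\varrho[\mathbf C[U]]$, and this operator moves $\zeta$ by $O(\vartheta)$. Since $\|\varrho[U(w)]-1\|\le C_\vartheta/R$, we obtain
$$\m(\sigma_2)=\m(\sigma_1)+O(\vartheta)=1+O(\vartheta).$$
Comparing with \eqref{eq:values}, we find $|1-e^{-i\tau}|\le C\vartheta$. This is impossible if $\vartheta$ has been fixed small enough. Thus $d_*(\ell^\eps_u,\m)\ge cR^{-2}$ for all $\m\in\cM$, and the proof of Theorem~\ref{thm:manifold} is complete. \qed

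\begin{remark}
The exponent $2/(k+1)$ is optimal in the class of all filtered manifolds of step $k$. We do not determine the best exponent for each individual manifold, and structures which are not equiregular are not treated here.
\end{remark}

\appendix

\section{Exponential coordinates}\label{app}

This appendix contains the proof of Lemma~\ref{lem:geom}. We begin with a general observation. Suppose that $\Psi:B(1)\to\R^n$ satisfies $\Psi(0)=0$ and $\|\Psi-{\rm id}\|_{C^2}=O(r)$, and write $d\Psi(0)=I+rB$. Then $\Theta=\delta_R\circ\Psi\circ\delta_{1/R}$ satisfies, on $B(R)$,
$$\partial_j\Theta_l(w)=\delta_{lj}+R^{\upsilon_l-\upsilon_j-k}\big(B_{lj}+O(\|w\|/R)\big).$$
The power of $R$ is $R^{-1}$ if $\upsilon_j=1$ and $\upsilon_l=k$, and at most $R^{-2}$ otherwise. Hence $\Theta$ is of type $K$, where $K\in\mathcal K$ is the corresponding block of $B$. We may also modify $K$ by $O(1/R)$.

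Part (2) follows by taking $\Psi(\omega)=(-z)\cdot_x(z\cdot_y\omega)$. This is a polynomial map whose coefficients are smooth in $(x,y,z)$, and it is the identity when $x=y$.

For Part (1), we regard $r$ as a free parameter and set $Y_j=\Phi_y^*(r^{\upsilon_j}X_j)$. For $z$ in any bounded set, these fields extend smoothly in $(y,z,r)$ to $r=0$, where they are the left-invariant fields of $G_y$. This is the classical nilpotent approximation (compare \cite{RS}), and here is a short proof. We have $[Y_i,Y_j]=\sum\gamma_{ij}^lY_l$, where
$$\gamma^l_{ij}(z)=r^{\upsilon_i+\upsilon_j-\upsilon_l}c^l_{ij}(\exp_y\delta_rz)$$
is smooth up to $r=0$. We also have $\sum z_jY_j=\sum z_j\partial_{z_j}$. So the pull-back of the dual coframe by $(t,z)\mapsto tz$ has the form $z\,dt+W(t,z)\,dz$, and the structure equations give
$$\partial_tW_{lj}=\delta_{lj}-\sum_{i,m}z_i\,\gamma^l_{im}(tz)\,W_{mj},\qquad W(0,z)=0 .$$
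The solution of this linear system is smooth in all the parameters. At $r=0$, it is the system satisfied by the left-invariant coframe of $G_y$ in exponential coordinates. This proves the assertion. It also gives $\det W(1,z)=1+O(r)$, and hence the statement on $\Phi_y^*dx$.

Let $\Psi(\omega)=(-z)\cdot_y\big(e^{\sum\omega_jY_j}z\big)$. This map is smooth in $(y,z,r,\omega)$, vanishes at $\omega=0$, and is the identity at $r=0$. By construction,
$$\exp_{\Phi_y(z)}(\delta_r\omega)=\Phi_y(z\cdot_y\Psi(\omega)).$$
The general observation applies, with $\omega=\delta_{1/R}w$. Let $F(z,r)=d\Psi(0)$; we may take for $K(y,z)$ the block of $\partial_rF(z,0)$. Now $F$ is the matrix of the $Y_j$ in the left-invariant frame of $G_y$. Replacing $r$ by $\lambda r$ replaces $\Phi_y$ by $\Phi_y\circ\delta_\lambda$, so
$$F_{lj}(\delta_\lambda z,r)=\lambda^{\upsilon_l-\upsilon_j}F_{lj}(z,\lambda r).$$
Therefore $K(y,\delta_\lambda z)=\lambda^kK(y,z)$. A smooth function with this homogeneity is a polynomial of degree at most $k$. This proves Part (1).

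For Part (3), write the second frame as $\widetilde X_j=\sum_{\upsilon_l\le\upsilon_j}t_{lj}X_l$, where $t_{lj}(x)=\delta_{lj}$ if $\upsilon_l=\upsilon_j$. Take $y=x$. The rescaled fields
$$\widetilde Y_j=\sum_lr^{\upsilon_j-\upsilon_l}(t_{lj}\circ\Phi_x)\,Y_l$$
are smooth up to $r=0$, where they are again the left-invariant fields of $G_x$. We apply the general observation to $\Psi(\omega)=e^{\sum\omega_j\widetilde Y_j}0$. The entries of $d\Psi(0)$ with $\upsilon_l>\upsilon_j$ vanish, so $\Theta$ is of type $0$. \qed

\end{document}
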